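\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathscr A}
\newcommand{\M}{\mathscr M}
\newcommand{\E}{\mathscr E}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bt}{\boldsymbol\theta}

\title[Spectra of homogeneous Fourier multipliers]
{Spectra of homogeneous Fourier multipliers and failure of H\"ormander's
inversion theorem for a single exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

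\begin{document}

\begin{abstract}
We construct a continuous positive function, homogeneous of degree $0$, which
is a Fourier multiplier for $L^p(\R^n)$ although its reciprocal is not.
More generally, we prove that only entire functions operate on the continuous
homogeneous multipliers for $L^p(\R^n)$. The results hold for $4/3\le p\le4$,
$p\ne2$, in every dimension $n\ge3$, and for each $p\in(1,\infty)$, $p\ne 2$,
in all sufficiently large dimensions.
\end{abstract}
\maketitle

\section{Introduction}
For $m\in L^\infty(\R^n)$, let $T_m$ be the operator given by
$\widehat{T_mf}=m\hat f$, and let $M^p$ be the algebra of those $m$ for which
$T_m$ is bounded on $L^p(\R^n)$. We denote by $\A^p$ the closed subalgebra
of functions which are homogeneous of degree $0$ and continuous on
$\R^n\setminus\{0\}$. An element of $\A^p$ is called elliptic if it has no zero
on $S^{n-1}$. The inversion of elliptic operators goes back to
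Calder\'on and Zygmund \cite{CZ} (see also Christ \cite{Ch}).
\begin{theorema}
Let $1<q<\infty$ and $Tf=cf+\mathrm{p.v.}\,(\Omega(x/|x|)|x|^{-n})*f$, where
$\Omega\in L^q(S^{n-1})$ has mean $0$. If the symbol of $T$ is elliptic, then
$T$ has an inverse of the same form.
\end{theorema}
H\"ormander \cite{H} replaced the condition on the kernel by the boundedness
of the operator on all $L^q$, $1<q<\infty$. Sato \cite[Theorem 2.5]{Sa}
extended this to $A_p$ weights, assuming boundedness only for nearby exponents
and nearby powers of the weight. Without weights his result reads as follows.
\begin{theoremb}
Let $1<p<\infty$. If $m$ is elliptic and belongs to $\A^q$ for all $q$ in an
open interval containing $p$, then $1/m\in M^p$.
\end{theoremb}
In \cite{H,Sa} the resulting inequality $\|f\|_p\le C\|T_mf\|_p$ is used to
reverse Littlewood-Paley inequalities. The proof of Theorem B is by
interpolation, and it needs the boundedness of $T_m$ beyond the exponent $p$.
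This leaves the question of whether an elliptic homogeneous operator which is
bounded on $L^p$ must be invertible on $L^p$.

For multipliers which are not homogeneous, the corresponding question has a
negative answer. After the work of Helson, Kahane, Katznelson and Rudin
\cite{HKKR} on measures and of Igari \cite{I} on $M^p$, Zafran \cite{Z1,Z2}
proved the following.
\begin{theoremc}
Let $1<p<\infty$, $p\ne2$. There is a continuous $m\in M^p$, vanishing at
infinity, such that the spectrum of $T_m$ on $L^p$ is larger than the closure
of the range of $m$. Only entire functions operate on the algebra of such
multipliers.
\end{theoremc}
Examples of this kind are built from rapidly oscillating exponentials, which
are multipliers of norm $1$. Homogeneous symbols are much more rigid. The norm
of a homogeneous exponential $e^{it\phi(\xi)}$ typically grows like
$t^{n|1/p-1/2|}$ (see \cite{BK,B}), and the homogeneous extension of a
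multiplier on a hyperplane need not be a multiplier (see \cite{CS}).

We show that the answer is nevertheless negative. Suppose that
\begin{equation}\label{range}
n\ge3,\qquad 1<p<\infty,\qquad p\ne2,\qquad \max(p,p')\le 2\lceil n/2\rceil .
\end{equation}
This covers $4/3\le p\le4$, $p\neq 2$, for every $n\ge3$, and any given $p\ne2$
once $n\ge\max(p,p')$. Under \eqref{range} we prove the following three
statements.
\begin{enumerate}
\item[(I)] There is a real $m\in\A^p$, with arbitrarily small supremum, such
that the spectrum of $T_m$ on $L^p$ contains any prescribed disc
(Theorem \ref{disc}).
\item[(II)] There is a positive $m\in\A^p$, as close to $1$ as we wish, with
$1/m\notin M^p$. So the open interval in Theorem B cannot be reduced to a point
(Corollary \ref{noinv}).
\item[(III)] Only entire functions operate on $\A^p$ (Theorem \ref{entire}).
\end{enumerate}
We have not been able to decide the case $n=2$, or the exponents excluded by
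\eqref{range} in a given dimension.

The main step is Proposition \ref{main} in Section 3. There we place a
multiplier on a lattice along a finite family of generic rays. This normally
increases the norm greatly, because different radial frequencies interact. We
show that the increase disappears, up to a uniform constant, if the multiplier
is first tensored with signs on a large cube and the cutoffs around the rays
vary slowly on a logarithmic scale. Section 2 contains the Littlewood-Paley
estimates needed for this. In Section 4 we add infinitely many such
multipliers, and in Section 5 we deduce (I)--(III). That deduction, with
Rudin-Shapiro polynomials in independent variables, follows the pattern of
\cite{HKKR,Z1,Z2}. A lemma of linear algebra is proved in Section 6.

\section{Littlewood-Paley estimates for sums of squares}
Let $d=n-1$ and write $\xi=(\xi_0,\dots,\xi_d)=(a,\eta)\in\R\times\R^d$. For
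$h\in C_c^\infty(\R^d)$, scalar or vector valued, let $S_h$ be the operator
with symbol $h(\eta/a)\chi_{(0,\infty)}(a)$. It is bounded on $L^q$,
$1<q<\infty$, by Mikhlin's theorem. A linear change of variables shows that
its norm does not change when $h$ is composed with an invertible affine map.
By density we always assume that $\hat f\in C_c^\infty(\{a\ne0\})$. The letters
$C,c$ denote positive constants which depend only on $n$, the exponents and
fixed cutoff functions.

We call a union of rectangles $\prod_i\{2^{l_i}\le|\xi_i|<2^{l_i+1}\}$,
$l_i\in \Z$, a dyadic set. Let $E_\alpha$ be dyadic sets with bounded overlap
and $1<q<\infty$. By the Marcinkiewicz theorem (see \cite{St}) and duality,
\begin{equation}\label{LP}
\Big\|\Big(\sum|T_{\chi_{E_\alpha}}f|^2\Big)^{1/2}\Big\|_q\le C\|f\|_q,\qquad
\Big\|\sum Y_\alpha\Big\|_q\le C\Big\|\Big(\sum|Y_\alpha|^2\Big)^{1/2}\Big\|_q
\end{equation}
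if $\hat Y_\alpha$ vanishes outside $E_\alpha$.

Fix a smooth even function $\beta$, nonincreasing on $[0,\infty)$, equal to $1$
on $[-1,1]$ and supported in $[-2,2]$. Given an integer $L\ge1$, let $Z_j$
have the symbol $(\beta(2^{-(j+1)L}a)-\beta(2^{-jL}a))\chi_{(0,\infty)}(a)$,
which is supported in $2^{jL}\le a\le2^{(j+1)L+1}$. Uniformly in $L$, for
scalar or vector valued $f$,
\begin{equation}\label{Z}
\Big\|\Big(\sum_j|Z_jf|^2\Big)^{1/2}\Big\|_q\simeq\Big\|\sum_jZ_jf\Big\|_q\le C\|f\|_q .
\end{equation}
In particular $\sum_j\|Z_jf\|_q^q\le C\|f\|_q^q$ if $q\ge2$.

Let $\M$ be the composition of the one-dimensional maximal operators in the
$n$ coordinate directions. If operators $K_\alpha$ satisfy
$|K_\alpha^*g|\le C\M g$, then by duality
\begin{equation}\label{dual}
\Big\|\sum K_\alpha X_\alpha\Big\|_q\le C\Big\|\sum|X_\alpha|\Big\|_q,
\qquad 1<q<\infty.
\end{equation}
The first lemma is a Fourier analytic form of Rosenthal's inequality \cite{Ro}.
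\begin{lemma}\label{ros}
Let $1<q<\infty$ and let $X_\alpha\in L^q$ be finitely many nonnegative
functions. Let $Y_\alpha=\sum_{i=1}^4Y_\alpha^i$, where
$|Y_\alpha^i|\le C\M X_\alpha$. Suppose that, for each $i$, the Fourier
transforms of the $Y_\alpha^i$ vanish outside dyadic sets with bounded overlap.
Then
$$\Big\|\sum X_\alpha\Big\|_q\le C\Big\|\sum(X_\alpha-Y_\alpha)\Big\|_q
+C\Big(\sum\|X_\alpha\|_q^q\Big)^{1/q}.$$
\end{lemma}
\begin{proof}
By \eqref{LP} and the Fefferman-Stein inequality \cite{FS},
$$\Big\|\sum Y_\alpha\Big\|_q\le C\Big\|\Big(\sum X_\alpha^2\Big)^{1/2}\Big\|_q
\le C\big\|\sup X_\alpha\big\|_q^{1/2}\Big\|\sum X_\alpha\Big\|_q^{1/2}.$$
The last factor can be absorbed, and
$\|\sup X_\alpha\|_q^q\le\sum\|X_\alpha\|_q^q$.
\end{proof}
Put $\omega_\rho(x)=\rho^n(1+\rho|x|)^{-n-1}$.
\begin{lemma}\label{local}
Let $h\in C_c^\infty(\R^d)$ be scalar or vector valued, with $|h|\le1$. There
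is $C_h$ such that
$$\omega_\rho*|S_hf|^2\le C\,\omega_\rho*|f|^2$$
whenever $\hat f$ is supported in $a\ge2^l$, $l\in\Z$, and $0<\rho\le2^l/C_h$.
\end{lemma}
\begin{proof}
Let $m_0(\xi)=h(\eta/a)(\beta(a)-\beta(2a))\chi_{(0,\infty)}(a)$. Then
$S_hf=K*f$, where $\hat K=\sum_{i=l}^{l'}m_0(2^{-i}\xi)$ with $l'$ large. We
have $|\hat K|\le1$ and
$|K(x)|\le C_h2^{-l}|x|^{-n-1}\le\rho^{-1}|x|^{-n-1}$. By dilation we may take
$\rho=1$. Given a unit cube $Q$, split $f$ into its parts inside and outside
$3Q$. The Plancherel theorem and the bound for $K$ give
$\int_Q|K*f|^2\le C\int_Q\omega_1*|f|^2$. Now sum over $Q$ against the weight
and use $\omega_1*\omega_1\le C\omega_1$.
\end{proof}
The next lemma reduces matters to finitely many dyadic annuli, in the spirit of
Carbery \cite{Ca} and Seeger \cite{Se}.
\begin{lemma}\label{reduce}
Let $h$ be as in Lemma \ref{local} and $2<p<\infty$. If $L$ is large enough,
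depending on $h$, then
$$\|S_hf\|_p\le C\|f\|_p+C\Big(\sum_j\|S_hZ_jf\|_p^p\Big)^{1/p}.$$
\end{lemma}
\begin{proof}
Let $X_j=|S_hZ_jf|^2$ and $\rho_j=2^{(j-1)L}$, and let $A_j$ have the symbol
$\prod_i\beta(\xi_i/\rho_j)$. For large $L$, the Fourier transform of
$Y_j=X_j-A_jX_j$ is supported where $\rho_j\le\max_i|\xi_i|\le\rho_{j+3}$.
Also $|A_jX_j|\le C\omega_{\rho_j}*|Z_jf|^2$ by Lemma \ref{local}, and so
$\|\sum A_jX_j\|_{p/2}\le C\|f\|_p^2$ by \eqref{dual} and \eqref{Z}. The
conclusion follows from \eqref{Z} and Lemma \ref{ros} with $q=p/2$.
\end{proof}

\section{Multipliers supported near generic rays}
Let $n\ge 3$ and put
$$s=\lceil n/2\rceil,\qquad P=2s,\qquad r=100s^2 .$$
Thus $s\ge2$ and $P-1\le n$. Let $\ell\ge0$, and let $E,V\subset\Z^\ell$ be
nonempty finite sets with $|E+V|\le2|V|$. Define
$$\mu(k)=|V|^{-1}\#\{k'\in V:k+k'\in E+V\}.$$
Then $0\le\mu\le1$ and $\mu=1$ on $E$. Let $K$ be the support of $\mu$. For a
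large integer $B$ put
$$Q=\{0,\dots,B-1\}^r,\qquad N=B^r,\qquad \Lambda=K\times Q,$$
and write $\lambda=(k,\theta)$ for the points of $\Lambda$. An affine subspace
of dimension $j$ contains at most $B^j$ points of $Q$.

A real $d\times(\ell+r)$ matrix $\gamma$ is called generic if its entries are
algebraically independent over $\mathbb Q$. It is then injective on
$\mathbb Q^{\ell+r}$. With $u_*=(3/2,\dots,3/2)\in\R^d$, we set
$$u_\lambda=u_*+\gamma\lambda,\qquad v_\lambda=(1,u_\lambda)\in\R^n,\qquad
\lambda^*=(1,\lambda)\in\Z^{1+\ell+r}.$$
Constants $C_K$ may also depend on $|K|$, and constants $C_\Lambda$ on $|K|$
and $B$.

\begin{proposition}\label{main}
Let $2<p\le P$ and $\epsilon>0$, and let $B$ be large enough, depending on
$|K|$ and $\epsilon$. Let $\gamma$ be generic, $b:Q\to\{-1,1\}$ and
$\delta_0>0$. Then there is $\Phi\in C_c^\infty(\{|u|<\delta_0\})$, with
$0\le\Phi\le1$ and $\Phi=1$ near $0$, such that the functions
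$$h_\lambda(u)=\mu(k)b(\theta)\Phi(u-u_\lambda),\qquad\lambda\in\Lambda,$$
have disjoint supports and, with $h=\sum h_\lambda$,
\begin{gather}
\|S_hf\|_p\le CN^{1/2-1/p}\|f\|_p,\label{main1}\\
\Big\|\Big(\sum_\lambda|S_{h_\lambda}f|^2\Big)^{1/2}\Big\|_p
\le\epsilon N^{1/2-1/p}\|f\|_p.\label{main2}
\end{gather}
\end{proposition}
The essential point is that $C$ does not depend on $E$ and $V$. We prepare the
proof with four lemmas. For $\tau=(\lambda_1,\dots,\lambda_s)$ let $W_\tau$ be
the span of the $\lambda_i^*$, and $V_\tau$ the span of the $v_{\lambda_i}$.
The following is proved in Section 6.
\begin{lemma}\label{generic}
Let $\gamma$ be generic.
\begin{enumerate}
\item If vectors $\lambda_i^*$ span a space of dimension at most $n$, then the
$v_{\lambda_i}$ satisfy exactly the same linear relations as the $\lambda_i^*$.
\item If $\dim(W_\tau+W_{\tau'})=2s$, $\dim W_{\tau''}=s$ and
$W_{\tau''}\not\subset W_\tau+W_{\tau'}$, then
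$V_\tau\cap V_{\tau'}\cap V_{\tau''}=\{0\}$.
\end{enumerate}
\end{lemma}

A relation for $\bt=(\theta_1,\dots,\theta_P)\in Q^P$ is a vector $c\in\R^P$
with $\sum c_i(1,\theta_i)=0$. It is full if no $c_i$ vanishes. If $\bt$ has a
full relation, we call $\bt$ simple when its relations form a line, and
multiple otherwise. For $c\in(\mathbb Q\setminus\{0\})^P$, let $H(c)$ be the
largest numerator of the fractions $|c_i/c_j|$ in lowest terms, and put
$$\vartheta(c)=\big(2/\min(H(c),B)\big)^{r/2}.$$
\begin{lemma}\label{count}
\begin{enumerate}
\item For nonnegative functions $x_1,\dots,x_P$ on $Q$,
$$\sum_{\bt:\ \sum c_i\theta_i=0}\ \prod_ix_i(\theta_i)
\le N^{s-1}\vartheta(c)\prod_i\|x_i\|_{\ell^2}.$$
\item Let $B$ be large. Every simple $\bt$ has a full rational relation with
$H(c)\le B^{8s}$, and every multiple $\bt$ has one with $B\le H(c)\le B^{8s}$.
\item With the normalization $c_1=1$,
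$$\sum_{H(c)\le B^{8s}}\vartheta(c)\le C,\qquad
\sum_{B\le H(c)\le B^{8s}}\vartheta(c)\le CB^{-18s^2}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $|c_i/c_j|$ have the numerator $H=H(c)$, with $i\neq j$. Split the
indices into two sets of $s$ elements, with $i$ and $j$ in the first. Prescribe
the value of $\sum c_l\theta_l$ over the first set, and all its $\theta_l$
other than $\theta_i,\theta_j$. Then $\theta_j$ is determined modulo $H$, and
it determines $\theta_i$. So the first sum takes each value at most
$N^{s-2}(1+B/H)^r\le N^{s-1}\vartheta(c)^2$ times. The sum over the second set
takes each value at most $N^{s-1}$ times. The Schwarz inequality gives (1).

(2) By Cramer's rule the relations have a basis of integer vectors with entries
at most $CB^{2s}$. A suitable combination with coefficients in $\{0,\dots,P\}$
is a full relation $c'$. This settles the simple case. In the multiple case let
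$c''$ be a basis vector not proportional to $c'$, and let the integer
$D\le CB^{2s}$ bound the entries of $c'$ and $c''$. Put $c=(D+2D^2B)c'+c''$, so
that $|c_i|\ge2D^2B$ for all $i$. For some $i,j$ the integer
$c_i'c_j-c_j'c_i=c_i'c_j''-c_j'c_i''$ is not zero, and hence
$\gcd(c_i,c_j)\le2D^2$. Thus $B\le H(c)\le CD^3B\le B^{8s}$.

(3) There are at most $(2H^2)^{2s}$ normalized $c$ with $H(c)\le H$, and
$r/2=50s^2$.
\end{proof}

Fix $\psi,\chi\in C_c^\infty(\R^d)$ with $0\le\psi\le1$, $\chi\ge0$ and
$\int\chi=1$. We choose them so that $\psi$, $\chi$ and $\varphi=\psi*\chi$ are
supported in the unit ball and $\varphi(u)=1$ for $|u|\le1/2$. Let
$S_{\lambda,\delta}$ be the operator $S_h$ with
$h(u)=\varphi((u-u_\lambda)/\delta)$. We always take $\delta$ so small that the
closed balls of radius $\delta$ about the points $\gamma(k,\theta)$, with
$k\in K\cup(E+V)\cup(-V)$ and $\theta\in Q$, are disjoint.

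Suppose that functions $h_\alpha$ have supports with bounded overlap, and that
each is an affine image of $\varphi$ or a difference of two such images. Then
$f\mapsto(S_{h_\alpha}f)_\alpha$ maps $L^2$ to $\ell^2(L^2)$, and $L^r$ to
$\ell^\infty(L^r)$. By interpolation there is $\kappa<\infty$, with
$0<1/P-1/\kappa\le1/r$, such that
\begin{equation}\label{kappa}
\Big(\sum_\alpha\|S_{h_\alpha}f\|_P^\kappa\Big)^{1/\kappa}\le C\|f\|_P .
\end{equation}

On a thin slab of frequencies the factor $\mu$ is harmless. The use of Bessel's
inequality here is as in C\'ordoba \cite{Co}.
\begin{lemma}\label{slab}
Given $\gamma$, $\delta$ and $A\ge2$, there is $t_0>0$ with the following
property. If $\hat g$ is supported where $a$ lies in a subinterval of $[1,A]$
of length at most $t_0$, then
$$\Big\|\Big(\sum_\theta\Big|\sum_k\mu(k)S_{(k,\theta),\delta}\,g\Big|^2\Big)^{1/2}
\Big\|_P\le C\|g\|_P.$$
\end{lemma}
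\begin{proof}
Let $a_0$ be a point of the subinterval, and consider
$$\beta((a-a_0)/t_0)\big[\varphi((\eta/a-u_\lambda)/\delta)
-\varphi((\eta/a_0-u_\lambda)/\delta)\big].$$
As a function of $(a-a_0)/t_0$ and $\eta$, this has support in a fixed compact
set and tends to $0$ in $C^\infty$ as $t_0\to0$, uniformly in $a_0$. So its
multiplier norm tends to $0$, and for small $t_0$ we may replace $\eta/a$ by
$\eta/a_0$ in all the symbols. After a dilation in $\eta$, the symbol of the
inner sum is $\Psi*X_\theta$, where
$$\Psi(\eta)=\sum_{k\in E+V}\psi\Big(\frac{\eta-\gamma(k,0)}\delta\Big),\qquad
X_\theta(\eta)=\frac1{|V|\delta^d}\sum_{k\in V}
\chi\Big(\frac{\eta-u_{(-k,\theta)}}\delta\Big).$$
We have $\|\Psi\|_2^2=C|E+V|\delta^d$. The $X_\theta$ are orthogonal, and
$\|X_\theta\|_2^2=C|V|^{-1}\delta^{-d}$. The kernel of $T_{\Psi*X_\theta}$ on
$\R^d$ is $\check\Psi\check X_\theta$, so Bessel's inequality gives
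$$\sum_\theta|T_{\Psi*X_\theta}g|^2\le C|V|^{-1}\delta^{-d}\,|\check\Psi|^2*|g|^2,$$
with convolution in the last $d$ variables. The kernel on the right has integral
at most $C|E+V|/|V|\le 2C$, and the lemma follows.
\end{proof}

The next lemma compares two widths $\delta'<\delta$. Put
$$\E(f)=\sum_{\lambda\in\Lambda}\|S_{\lambda,\delta}f-S_{\lambda,\delta'}f\|_P .$$
\begin{lemma}\label{moment}
Let $B$ be large, depending on $|K|$, and let $\gamma$, $\delta$ and $A\ge2$ be
given. If $\delta'$ is small enough, then for all $f$ with $\hat f$ supported
in $1\le a\le A$ the functions $f_\lambda=S_{\lambda,\delta'}f$ satisfy
\begin{gather}
\Big\|\Big(\sum_\lambda|f_\lambda|^2\Big)^{1/2}\Big\|_P
\le C_KB^s\|f\|_P+C\E(f),\label{m1}\\
\Big\|\sum_\lambda\mu(k)b(\theta)f_\lambda\Big\|_P
\le CN^{1/2-1/P}\|f\|_P+C_\Lambda\E(f).\label{m2}
\end{gather}
\end{lemma}
\begin{proof}
The constants implied by $O(\cdot)$ in this proof may depend on $\gamma$,
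$\Lambda$ and $A$. The support of $\hat f_\lambda$ lies within $O(\delta')$ of
the segment $\{av_\lambda:1\le a\le A\}$. Let $G=(\sum|f_\lambda|^2)^{1/2}$.

\emph{Proof of \eqref{m1}.} Let $\rho$ be admissible in Lemma \ref{local}, with
$l=0$, for the vector valued symbol
$(\varphi((u-u_\lambda)/\delta))_{\lambda\in\Lambda}$. We expand
$$\|G\|_P^P=\sum_{\lambda_1,\dots,\lambda_s}
\int|f_{\lambda_1}|^2\cdots|f_{\lambda_s}|^2 .$$
Suppose that $v_{\lambda_1}$ is not in the span of
$v_{\lambda_2},\dots,v_{\lambda_s}$. Then only frequencies of size $O(\delta')$
of $|f_{\lambda_1}|^2$ contribute to the integral. For small $\delta'$ we may
therefore insert a smooth frequency cutoff at scale $\rho$ and bound this factor
by $C\omega_\rho*|f_{\lambda_1}|^2$. By Lemma \ref{generic} (1), there are at
most $|K|B^s$ other choices of $\lambda_1$ for given
$\lambda_2,\dots,\lambda_s$. H\"older's inequality now gives
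$$\|G\|_P^2\le C\|\omega_\rho*G^2\|_{s}+|K|B^s\big\|\sup_\lambda|f_\lambda|\big\|_P^2 .$$
That is not yet enough as it stands, so we bound $\omega_\rho*G^2$ pointwise:
replacing $f_\lambda$ by $S_{\lambda,\delta}f$ and using Lemma \ref{local},
$$\omega_\rho*G^2\le C\omega_\rho*|f|^2
+2\,\omega_\rho*\sum_\lambda|S_{\lambda,\delta}f-f_\lambda|^2 .$$
The $L^s$ norm of the right side is at most $C\|f\|_P^2+C\E(f)^2$. By
\eqref{kappa},
$$\big\|\sup|f_\lambda|\big\|_P\le\Big(\sum\|f_\lambda\|_P^P\Big)^{1/P}
\le C|\Lambda|^{1/r}\|f\|_P\le C_KB\|f\|_P .$$
These estimates prove \eqref{m1}.

\emph{Proof of \eqref{m2}.} The $P$th power of the left side is
\begin{equation}\label{expand}
\sum_{\bl\in\Lambda^P}\Big(\prod_i\mu(k_i)b(\theta_i)\Big)I(\bl),\qquad
I(\bl)=\int f_{\lambda_1}\cdots f_{\lambda_s}
\overline{f_{\lambda_{s+1}}\cdots f_{\lambda_P}} .
\end{equation}
Let $e_i=1$ for $i\le s$ and $e_i=-1$ for $i>s$. The first coordinates $a_i$ of
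the frequencies which contribute to $I(\bl)$ satisfy
\begin{equation}\label{res}
\sum_ie_ia_iv_{\lambda_i}=O(\delta'),\qquad1\le a_i\le A.
\end{equation}
We call $\bl$ free if $\lambda_1^*,\dots,\lambda_P^*$ are linearly independent.
If $\bl$ is not free, then Lemma \ref{generic} (1) applies, since $P-1\le n$. It
shows that $(e_ia_i)_i$ lies within $O(\delta')$ of a linear relation among the
$\lambda_i^*$. Such a relation is also a relation for $\bt$, and it is full when
$\delta'$ is small. So \eqref{expand} equals $\Sigma_1+\Sigma_2+\Sigma_3$, where
$\Sigma_1$ is the sum over the free $\bl$, and $\Sigma_2$, $\Sigma_3$ are the
sums over the other $\bl$ with $\bt$ multiple and simple, respectively.

We estimate $\Sigma_1$ by an overlap argument of the kind introduced by Fefferman
\cite{F}. If $\dim W_\tau=s$, let
$F_\tau=\prod_{i\le s}\mu(k_i)b(\theta_i)f_{\lambda_i}$. Then
$$\Sigma_1=\int\sum_{(\tau,\tau')\ \mathrm{free}}
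\hat F_\tau(\xi)\overline{\hat F_{\tau'}(\xi)}\,d\xi .$$
The support of $\hat F_\tau$ lies in $1\le a\le sA$, within $O(\delta')$ of
$V_\tau$. Hence, for small $\delta'$, three such supports can meet only if the
three subspaces have a common nonzero vector. Suppose that a free pair
$(\tau,\tau')$ contributes at $\xi$. By Lemma \ref{generic} (2), every $\tau''$
with $\hat F_{\tau''}(\xi)\ne0$ satisfies $W_{\tau''}\subset W_\tau+W_{\tau'}$.
There are at most $(|K|B^{2s})^s$ such $\tau''$. Therefore
\begin{equation}\label{S1}
|\Sigma_1|\le C_KB^{2s^2}\sum_\tau\|F_\tau\|_2^2\le C_KB^{2s^2}\|G\|_P^P .
\end{equation}

For $\Sigma_2$ we take absolute values inside the integrals. We apply Lemma
\ref{count} at each point of $\R^n$, with $x_i(\theta)=\sum_k|f_{(k,\theta)}|$.
Since $\|x_i\|_{\ell^2}\le|K|^{1/2}G$, we get
\begin{equation}\label{S2}
|\Sigma_2|\le C_KN^{s-1}B^{-18s^2}\|G\|_P^P .
\end{equation}

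To treat $\Sigma_3$, fix a simple $\bt$ and its relation $c$ with $c_1=1$. If
$\bl$ lies over $\bt$ and is not free, then its relations are the multiples of
$c$, and \eqref{res} gives $e_ia_i=c_ia_1+O(\delta')$. So we need only consider
those $c$ with $e_ic_i>0$ for all $i$. Take $\pi\in C_c^\infty((-1,1))$ with
$\sum_{\nu\in\Z}\pi(\cdot-\nu)=1$. For a small $t>0$, let $\Pi_{1,\nu}$ have the
symbol $\pi(a/t-\nu)$, and for $i\ge2$ let $\Pi_{i,\nu}$ have the symbol
$\beta(\frac12(a/(|c_i|t)-\nu))$. Let $I_\nu(\bl)$ be the integral $I(\bl)$ with
each $f_{\lambda_i}$ replaced by $\Pi_{i,\nu}f_{\lambda_i}$. If $\delta'$ is
small compared with $t$, then
$$I(\bl)=\sum_\nu I_\nu(\bl)\quad\text{if $\bl$ is not free},\qquad
I_\nu(\bl)=0\quad\text{if $\bl$ is free}.$$
Indeed, in the first case the symbols of the $\Pi_{i,\nu}$, $i\ge2$, equal $1$
at all contributing frequencies with $\pi(a_1/t-\nu)\ne0$. In the second case
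$I_\nu(\bl)\ne0$ would imply $\sum c_iv_{\lambda_i}=O(t)$. This is impossible
for small $t$, because
$\sum c_iv_{\lambda_i}=(0,\gamma\sum c_i\lambda_i)$ and $\sum c_i\lambda_i$ is a
nonzero rational vector.

We may therefore sum over all $k_1,\dots,k_P$ before taking absolute values.
With $g_\theta=\sum_k\mu(k)f_{(k,\theta)}$, the contribution of $\bt$ to
$\Sigma_3$ is at most $\sum_\nu\int\prod_i|\Pi_{i,\nu}g_{\theta_i}|$. By Lemma
\ref{count} (1) and H\"older's inequality, the total contribution of the simple
$\bt$ with a given relation $c$ is at most
$$N^{s-1}\vartheta(c)\prod_{i=1}^P\Big(\sum_\nu\Big\|\Big(\sum_\theta
|\Pi_{i,\nu}g_\theta|^2\Big)^{1/2}\Big\|_P^P\Big)^{1/P}.$$
Interpolation between $L^2$ and $L^\infty$ gives
$\sum_\nu\|\Pi_{i,\nu}g\|_P^P\le C\|g\|_P^P$ for every $g$. We replace
$f_\lambda$ by $S_{\lambda,\delta}f$ in $g_\theta$, and apply Lemma \ref{slab}
to $\Pi_{i,\nu}f$, which is possible if $t$ is small. Each of the $P$ factors is
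then at most $C\|f\|_P+C\E(f)$. Only finitely many $c$ occur, so one $t$ serves
for all of them. By Lemma \ref{count} (2) and (3),
\begin{equation}\label{S3}
|\Sigma_3|\le CN^{s-1}(\|f\|_P+\E(f))^P .
\end{equation}

Finally, we insert \eqref{m1} in \eqref{S1} and \eqref{S2}. The coefficient of
$\|f\|_P^P$ which results is at most $C_K(B^{4s^2}+N^{s-1}B^{-16s^2})$, and this
is less than $N^{s-1}$ for large $B$. Since $(s-1)/P=1/2-1/P$, \eqref{m2}
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The supports being disjoint, the two operators have norm at most $1$ on $L^2$.
By interpolation, and since $\epsilon$ is arbitrary, it suffices to treat $p=P$.

Given a small $\delta$, choose $L$ so that Lemma \ref{reduce} holds for the
symbols of $\sum\mu(k)b(\theta)S_{\lambda,\delta}$ and of
$(S_{\lambda,\delta})_{\lambda\in\Lambda}$. Then choose $\delta'\le\delta/4$ by
Lemma \ref{moment} with $A=2^{L+1}$. By homogeneity that lemma applies to every
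$Z_jf$. Also $(\sum_j\E(Z_jf)^P)^{1/P}\le C\E(f)$ by \eqref{Z}. Thus, for all $f$,
\begin{gather}
\Big\|\sum_\lambda\mu(k)b(\theta)S_{\lambda,\delta}f\Big\|_P
\le CN^{1/2-1/P}\|f\|_P+C_\Lambda\E(f),\label{a1}\\
\Big\|\Big(\sum_\lambda|S_{\lambda,\delta}f|^2\Big)^{1/2}\Big\|_P
\le C_KB^s\|f\|_P+C_\Lambda\E(f).\label{a2}
\end{gather}
Starting from a small $\delta_1<\delta_0$, define $\delta_{i+1}$ to be the
number $\delta'$ attached to $\delta=\delta_i$, and let $\E_i$ be the
corresponding error term. The functions
$\varphi(u/\delta_i)-\varphi(u/\delta_{i+1})$ have supports with bounded
overlap. So \eqref{kappa} yields
$$\frac1{i_0}\sum_{i=1}^{i_0}\E_i(f)\le C|\Lambda|\,i_0^{-1/\kappa}\|f\|_P .$$
Let $\Phi(u)=i_0^{-1}\sum_{i=1}^{i_0}\varphi(u/\delta_i)$, with $i_0$ large
depending on $|K|$ and $B$. Averaging \eqref{a1} and \eqref{a2} over $i$, we
obtain \eqref{main1}, and also \eqref{main2} with the constant $C_KB^s$. This is
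at most $\epsilon N^{1/2-1/P}$ for large $B$, since $N^{1/2-1/P}\ge B^{25s^2}$.
\end{proof}

\section{Sums of multipliers on lacunary sectors}
In this section $n\ge3$ and $2<p<\infty$.
\begin{definition}\label{adm}
A function $h$ is $\epsilon$-admissible if $\|S_hf\|_p\le\|f\|_p$ for all $f$,
and $h$ is a finite sum of functions $h_\lambda\in C_c^\infty((1,2)^d)$ such that
\begin{enumerate}
\item[(a)] each of $u_1$, $u_2$ and $u_1/u_2$ takes disjoint sets of values on
the supports of different $h_\lambda$;
\item[(b)] $\|(\sum|S_{h_\lambda}f|^2)^{1/2}\|_p\le\epsilon\|f\|_p$ for all $f$.
\end{enumerate}
\end{definition}
A multiplier is bounded by its norm, so these conditions imply
$|h|\le\epsilon$. We add admissible functions after dilating them by different
amounts in different directions.
\begin{proposition}\label{glue}
For each $k\ge1$ let $\mathscr F_k$ be a finite set of $2^{-k}$-admissible
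functions. There are positive integers $n_k$, with $n_{k+1}\ge n_k+10$, such
that the following holds. Let $D_k$ be the map of $\R^d$ which multiplies $u_2$
by $4^{n_k}$ and the other coordinates by $2^{n_k}$. Then, for every choice of
$h^k\in\mathscr F_k$ and every finite set of indices $k$,
$$\Big\|\sum_kS_{h^k\circ D_k}f\Big\|_p\le C\|f\|_p .$$
\end{proposition}
\begin{proof}
By (a) and compactness there is an integer $L_k\ge2$ with the following
property. Let $h\in\mathscr F_k$, and let $\xi,\xi'$ lie in the cones
$\{a(1,u):a>0\}$ over the supports of two different pieces $h_\lambda$. Then
\begin{equation}\label{sep}
\max(|\xi_i-\xi_i'|,|\xi_{i'}-\xi_{i'}'|)>2^{1-L_k}\max(a,a'),
\qquad0\le i<i'\le2 .
\end{equation}
Choose $n_k\ge10(n_{k-1}+L_k+L_{k-1})$, where $n_0=L_0=0$.

For $\alpha=(k,j)$ put $F_\alpha=S_{h^k\circ D_k}Z_jf$, where $Z_j$ is formed
with $L=L_k$. On the support of $\hat F_\alpha$ we have
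$2^{jL_k}\le a\le2^{(j+1)L_k+1}$ and $1\le2^{n_k}\eta_1/a\le2$. These regions
lie in dyadic sets $E_\alpha$ with bounded overlap, and
$\|F_\alpha\|_p\le C\|T_{\chi_{E_\alpha}}f\|_p$. By \eqref{LP}, with
$X_\alpha=|F_\alpha|^2$,
\begin{equation}\label{g1}
\Big\|\sum F_\alpha\Big\|_p^2\le C\Big\|\sum X_\alpha\Big\|_{p/2},\qquad
\sum\|F_\alpha\|_p^p\le C\|f\|_p^p .
\end{equation}

For $i=0,1,2$, let $A_{\alpha,i}$ have the symbol
$\beta(2^{in_k-(j-1)L_k}\xi_i)$. We expand the identity as
$$\prod_{i=0}^2\big(A_{\alpha,i}+(1-A_{\alpha,i})\big)$$
and apply it to $X_\alpha$. Let $Y_\alpha$ be the sum of the four terms with at
least two factors $1-A_{\alpha,i}$. If a term has such factors for $i$ and $i'$,
then its Fourier transform is supported where
$$2^{(j-1)L_k}\le2^{in_k}|\xi_i|,\ 2^{i'n_k}|\xi_{i'}|\le2^{(j+2)L_k}.$$
For fixed $k$ these sets have bounded overlap in $j$. On them
$\log_2|\xi_i/\xi_{i'}|$ differs from $(i'-i)n_k$ by at most $3L_k$. So they are
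disjoint for different $k$, even after enlargement to dyadic sets. Thus Lemma
\ref{ros} applies with $q=p/2$.

Each of the other four terms contains two factors $A_{\alpha,i}A_{\alpha,i'}$.
Write $F_\alpha=\sum_\lambda F_{\alpha,\lambda}$ according to the pieces of
$h^k$. By \eqref{sep}, these two factors annihilate
$F_{\alpha,\lambda}\overline{F_{\alpha,\lambda'}}$ when $\lambda\ne\lambda'$.
Hence, for fixed $k$, it follows from \eqref{dual}, \eqref{Z} and (b) that
$$\Big\|\sum_j(X_\alpha-Y_\alpha)\Big\|_{p/2}
\le C\Big\|\sum_{j,\lambda}|F_{\alpha,\lambda}|^2\Big\|_{p/2}
\le C4^{-k}\|f\|_p^2 .$$
We sum over $k$. Lemma \ref{ros} and \eqref{g1} then complete the proof.
\end{proof}

\section{Spectra and operating functions}
We assume \eqref{range}. Since $M^p=M^{p'}$, we may suppose in the proofs that
$2<p\le P$.

If $B_j$ is a power of $2$, let $Q_j=\{0,\dots,B_j-1\}^r$ and $N_j=B_j^r$. Tensor
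products of Rudin-Shapiro signs (see \cite{Ru}) give $b_j:Q_j\to\{-1,1\}$ with
$|\sum b_j(\theta)e^{2\pi i\langle\theta,y\rangle}|\le2^{r/2}N_j^{1/2}$. On the
other hand, the Dirichlet kernel of $Q_j$ has $L^p$ norm at least
$cN_j^{1-1/p}$. So, on the torus $\mathbb T^r$,
\begin{equation}\label{RS}
\Big\|\sum_{\theta\in Q_j}e^{2\pi i\langle\theta,y\rangle}\Big\|_p
\ge cN_j^{1/2-1/p}\Big\|\sum_{\theta\in Q_j}b_j(\theta)
e^{2\pi i\langle\theta,y\rangle}\Big\|_p .
\end{equation}

\begin{lemma}\label{system}
There is $c_0>0$ such that for all $J\ge1$ and $\epsilon>0$ we can find powers
of two $B_1,\dots,B_J$, a $d\times rJ$ matrix $\gamma$ and real
$\epsilon$-admissible functions $h^1,\dots,h^J$ with the following property. For
all $\theta=(\theta_1,\dots,\theta_J)\in\mathbf Q=Q_1\times\dots\times Q_J$, we
have $u_*+\gamma\theta\in[1,2]^d$ and
$$h^j(u_*+\gamma\theta)=c_0N_j^{1/p-1/2}b_j(\theta_j),\qquad1\le j\le J.$$
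\end{lemma}
\begin{proof}
We construct $B_j$, the $j$th block $\gamma_j$ of $r$ columns of $\gamma$, and
$h^j$, by induction on $j$. Let $E=Q_1\times\dots\times Q_{j-1}$ (a point if
$j=1$) and $V=\prod_{i<j}\{1,\dots,2rJB_i\}^r$. Then $|E+V|\le2|V|$. Choose $B_j$
large enough for Proposition \ref{main}. Next choose $\gamma_j$ so that
$(\gamma_1,\dots,\gamma_j)$ is generic. We take it so small that
\begin{enumerate}
\item[(i)] $|\gamma_j\theta|\le1/(4J)$ whenever all coordinates of $\theta$ are
at most $(2rJ+1)B_j$ in absolute value;
\item[(ii)] for $i<j$ and $\theta\in Q_j$ we have
$|\gamma_j\theta|\le\rho_i/J$, where the function $\Phi$ of step $i$ equals $1$
on $|u|\le\rho_i$.
\end{enumerate}
By (i) the points $u_\lambda$, $\lambda\in K\times Q_j$, lie in $[5/4,7/4]^d$. By
genericity each of $u_1$, $u_2$ and $u_1/u_2$ separates them, since the equality
of two values would be a nontrivial polynomial equation for the entries of the
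matrix. So condition (a) of Definition \ref{adm} holds if $\delta_0$ is small.
Let $h^j=c_0N_j^{1/p-1/2}h$, where $h$ is given by Proposition \ref{main} with
$b=b_j$, and $c_0\le1$ is so small that $c_0C\le1$ in \eqref{main1}. Then $h^j$
is $\epsilon$-admissible. It has the stated values by (ii) and because $\mu=1$
on $E$.
\end{proof}

We call such data a $(J,\epsilon)$-system. Given $R>0$ and
$\sigma\in\{-1,1\}^J$, put
$$H_\sigma=\frac RJ\sum_{j=1}^J\sigma_jh^j,\qquad
t_j=\frac RJc_0N_j^{1/p-1/2},\qquad b(\theta)=\prod_{j=1}^Jb_j(\theta_j).$$
Then $|H_\sigma|\le R\epsilon$ and $\sum t_j\le R\epsilon$. For a function $F$ on
$[x-R\epsilon,x+R\epsilon]$, define
$$\nu(F,x,\sigma)=
\frac{\big\|\sum_{\theta\in\mathbf Q}F(x+H_\sigma(u_*+\gamma\theta))\,
b(\theta)e^{2\pi i\langle\theta,y\rangle}\big\|_{L^p(\mathbb T^{rJ})}}
{\big\|\sum_{\theta\in\mathbf Q}b(\theta)e^{2\pi i\langle\theta,y\rangle}
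\big\|_{L^p(\mathbb T^{rJ})}}$$
and
$$\Delta_tF(x)=2^{-J}\sum_\sigma\sigma_1\cdots\sigma_J\,
F\Big(x+\sum_j\sigma_jt_j\Big).$$
For $\theta\in\mathbf Q$, the average over $\sigma$ of
$\sigma_1\cdots\sigma_JF(x+H_\sigma(u_*+\gamma\theta))$ equals
$b(\theta)\Delta_tF(x)$. So the triangle inequality and \eqref{RS} give
\begin{equation}\label{diff}
|\Delta_tF(x)|\le t_1\cdots t_J\,(C_1J/R)^J\max_\sigma\nu(F,x,\sigma),
\end{equation}
where $C_1$ depends only on $n$ and $p$.

\begin{lemma}\label{assemble}
Let $R>0$, $x_0\in\R$ and $k_0\ge1$. For each $k\ge k_0$, let there be given a
$(J_k,2^{-k})$-system, with its quantity $\nu_k$, a vector of signs $\sigma^k$,
and a number $x_k$ with $|x_k-x_0|\le2^{-k}$. Then there is a real even
$m\in\A^p$, smooth outside the $\xi_0$-axis, with $|m-x_0|\le(1+R)2^{-k_0}$, such
that
$$\sup_k\nu_k(F,x_k,\sigma^k)\le C\|F\circ m\|_{M^p}$$
for every continuous $F$ on $\{x:|x-x_0|\le(1+R)2^{-k_0}\}$ with
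$F\circ m\in M^p$.
\end{lemma}
\begin{proof}
Let $\mathscr F_k$ consist of the functions $\pm h^j$ of the $k$th system, and
take $D_k$ from Proposition \ref{glue}. Let $H^k$ be the function $H_{\sigma^k}$
of the $k$th system. Take $\zeta\in C_c^\infty((1/2,4)^d)$ with $0\le\zeta\le1$
and $\zeta=1$ on $[1,2]^d$. Define $m=x_0$ for $a=0$ and
$$m(a,\eta)=x_0+\sum_{k\ge k_0}\big((x_k-x_0)\zeta+H^k\big)(D_k\eta/a),
\qquad a\ne0 .$$
The terms have disjoint supports, which accumulate only at the $\xi_0$-axis, and
the $k$th term is bounded by $(1+R)2^{-k}$. So $m$ is continuous on
$\R^n\setminus\{0\}$ and smooth outside the axis.

The terms containing $\zeta$ have summable multiplier norms. Each $H^k/R$ is a
convex combination of elements of $\mathscr F_k$. Hence the partial sums of
$\sum S_{H^k\circ D_k}$ have norm at most $CR$, by Proposition \ref{glue}. The
half-space $a<0$ is treated by reflection. The series converges uniformly, and
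therefore $m\in\A^p$.

We now use de Leeuw's theorem in the following form (see \cite{dL} and
\cite[Appendix B]{EG}): the composition of a bounded continuous $m_1\in M^p$ with
an affine map $\Z^l\to\R^n$ is a multiplier for $L^p(\mathbb T^l)$ of norm at most
$\|m_1\|_{M^p}$. We apply it to $m_1(\xi)=\beta(4(a-1))F(m(\xi))$ and the map
$\theta\mapsto(1,D_k^{-1}(u_*+\gamma\theta))$. On $\mathbf Q$ the composition
equals $F(x_k+H^k(u_*+\gamma\theta))$, and the stated bound follows.
\end{proof}

We can now prove the main results.
\begin{theorem}\label{disc}
Assume \eqref{range} and let $\epsilon,R_0>0$. There is a real even $m\in\A^p$,
smooth outside one line, such that $|m|<\epsilon$ and the spectrum of $T_m$ on
$L^p(\R^n)$ contains the disc $\{z:|z|\le R_0\}$.
\end{theorem}
\begin{proof}
Let $R=eC_1R_0$, and choose $k_0$ with $(1+R)2^{-k_0}<\epsilon$. Enumerate all
pairs $(J,\sigma)$, $\sigma\in\{-1,1\}^J$, by the integers $k\ge k_0$. For each
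$J$ choose one $(J,\epsilon_J)$-system, where $\epsilon_J\le J^{-2}$ and
$\epsilon_J\le2^{-k}$ for all the $2^J$ indices $k$ attached to $J$. Let $m$ be
given by Lemma \ref{assemble} with $x_k=x_0=0$.

Suppose that $z$ is not real and is not in the spectrum. The resolvent commutes
with translations, so $F\circ m\in M^p$ for $F(x)=1/(z-x)$. Since
$\sum t_j\le RJ^{-2}$, we have
\begin{align*}
\Delta_tF(0)&=t_1\cdots t_J\,J!\,2^{-J}\int_{[-1,1]^J}
\Big(z-\sum t_jy_j\Big)^{-J-1}dy\\
&=(1+o(1))\,t_1\cdots t_J\,J!\,z^{-J-1}\qquad\text{as }J\to\infty .
\end{align*}
By \eqref{diff} and Lemma \ref{assemble},
$J!\,|z|^{-J-1}\le C\|F\circ m\|_{M^p}(C_1J/R)^J$ for all large $J$. Since
$J!\ge(J/e)^J$, this forces $|z|\ge R/(eC_1)=R_0$. The theorem follows because
the spectrum is closed.
\end{proof}

\begin{corollary}\label{noinv}
Assume \eqref{range} and let $0<\epsilon<1$. There is a real $m\in\A^p$ with
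$|m-1|<\epsilon$ such that $1/m\notin M^p$, and no inequality
$\|f\|_p\le C\|T_mf\|_p$ holds. The operator $T_m$ is invertible on $L^q$ for
every $q$ strictly between $p$ and $p'$.
\end{corollary}
\begin{proof}
Add $1$ to the function of Theorem \ref{disc} with $R_0=1$. Then $T_m$ is not
invertible on $L^p$, and so $1/m\notin M^p$. The range of $T_m$ contains every
$f$ with $\hat f\in C_c^\infty$ vanishing near the $\xi_0$-axis, and hence is
dense. So $T_m$ is not bounded below. The last assertion follows from
interpolation and Theorem B.
\end{proof}

\begin{theorem}\label{entire}
Assume \eqref{range}, and let $F$ be a continuous function on an open interval
$I\subset\R$. The following are equivalent.
\begin{enumerate}
\item $F\circ m\in M^p$ for every $m\in\A^p$ with values in $I$.
\item $F$ is the restriction of an entire function.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\A^p$ is a Banach algebra, (2) implies (1). Assume (1), and fix
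$x_0\in I$ and $R>0$. Take $k_0$ so large that $I$ contains all $x$ with
$|x-x_0|\le(1+R)2^{-k_0}$. We claim that there is $k\ge k_0$ such that
$\nu(F,x,\sigma)\le k$ for all $J$, all $(J,2^{-k})$-systems, all $\sigma$ and all
$x$ with $|x-x_0|\le2^{-k}$. If not, we could choose a violation for each $k$.
Lemma \ref{assemble} would then give an $m\in\A^p$ with values in $I$ and
$F\circ m\notin M^p$.

By the claim and \eqref{diff},
$$\frac{|\Delta_tF(x)|}{t_1\cdots t_J}\le k(C_1J/R)^J,\qquad|x-x_0|\le2^{-k},$$
for every $(J,\epsilon)$-system with $\epsilon\le2^{-k}$. Let $\epsilon\to0$ with
$J$ fixed. Then $\Delta_tF/(t_1\cdots t_J)$ tends to $F^{(J)}$ in the sense of
distributions. So $F$ is smooth on $|x-x_0|<2^{-k}$, and there
$$|F^{(J)}|\le k\,J!\,(eC_1/R)^J\qquad\text{for all }J\ge1 .$$
Thus $F$ is real analytic near $x_0$, and its Taylor series at $x_0$ has radius of
convergence at least $R/(eC_1)$. As $R$ and $x_0$ are arbitrary, (2) follows.
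\end{proof}

\begin{remark}
The restriction $\max(p,p')\le2\lceil n/2\rceil$ comes from Lemma \ref{generic}.
If $P>n+1$, then $P$ generic rays in $\R^n$ satisfy linear relations which the
argument for Lemma \ref{moment} does not control. We have no reason to think that
the restriction is necessary.
\end{remark}

\section{Proof of Lemma \ref{generic}}
Let $\Gamma(a,y)=(a,au_*+\gamma y)$, so that $\Gamma\lambda^*=v_\lambda$. Part (1)
says that $\Gamma$ is injective on the span of the $\lambda_i^*$. Part (2) will
follow if the map
\begin{equation}\label{triple}
(x,x',x'')\mapsto(\Gamma x-\Gamma x',\ \Gamma x-\Gamma x'')
\end{equation}
is injective on $W_\tau\times W_{\tau'}\times W_{\tau''}$. Each of these
conditions requires some minor not to vanish, and the minors are polynomials with
rational coefficients in the entries of $\gamma$. So it suffices to verify each
condition for one real matrix $\gamma$. A shear of $\R^n$ changes $u_*$
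arbitrarily and does not affect injectivity. We may therefore use any linear map
$\Gamma:\R^{1+\ell+r}\to\R^n$ which preserves the first coordinate.

For (1), choose a basis among the $\lambda_i^*$ and send it to linearly
independent vectors of $\R^n$ with first coordinate $1$.

If $n\ge2s$, then (1) gives $V_\tau\cap V_{\tau'}=\{0\}$, which proves (2). Let
$n=2s-1$. Put $W=W_\tau\oplus W_{\tau'}$ and $U=W\cap W_{\tau''}$, so that
$\dim U\le s-1$. Consider the pairs $(x_0,x_0')\in W_\tau\times W_{\tau'}$ in which
both vectors have first coordinate $1$. They form an affine space of dimension
$2s-2$. We claim that the span of $x_0$ and $x_0'$ meets $U$ only in $0$ for almost
every such pair. Indeed, the conditions $x_0\in U$ and $x_0'\in U$ define null
sets. If $\alpha x_0+\alpha'x_0'\in U$ with $\alpha\alpha'\ne0$, then the pair is
recovered smoothly from this element of $U$, and $\dim U<2s-2$. Fix a pair as in
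the claim.

The vector $x_0-x_0'$ has first coordinate $0$, and $\dim W=n+1$. So we can define
$\Gamma$ on $W$, preserving the first coordinate, with kernel $\R(x_0-x_0')$. It is
then injective on $U\oplus\R x_0$. Extend a basis of $U$ to one of $W_{\tau''}$ by
vectors $\lambda^*$ taken from $\tau''$. These are independent modulo $W$. Since
$s+1\le n$, we can choose their images successively, with first coordinate $1$, so
that $\Gamma$ is injective on $W_{\tau''}\oplus\R x_0$. Extend $\Gamma$ to the whole
space, preserving the first coordinate.

If $(x,x',x'')$ lies in the kernel of \eqref{triple}, then $(x,x')=t(x_0,x_0')$ for
some $t$, and $\Gamma(tx_0-x'')=0$. Hence $t=0$ and $x''=0$. This proves (2).
\qed

\end{document}
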